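# Scalar triply heavy tetraquarks in the heavy-quark limit: ground-state masses and a bound $bb\bar c\bar q$ state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the lowest $J^P=0^+$ level of the $QQ\bar Q'\bar q$ system, with $q=u,d,s$, at leading order in the heavy-quark limit. One-gluon exchange is kept to all orders with full color mixing, and neither a Borel window nor a continuum threshold is used. We prove that a scalar state lies below every dissociation threshold whenever $m_Q/m_{Q'}\ge2.82$. The bottom-to-charm mass ratio satisfies this condition, so $bb\bar c\bar q$ and $bb\bar c\bar s$ are bound in this limit. For $cc\bar c\bar q$ and $bb\bar b\bar q$, the known energy of the positronium ion confines the lowest mass to an interval ending at the two-meson threshold. Its width is less than $3.7\%$ of the quarkonium binding energy, or about 30 MeV. Corrections at the physical quark masses are not calculated.

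**Key words:** exotic hadron, tetraquark state, heavy-quark limit

## I. INTRODUCTION

Multiquark hadrons were contemplated as soon as the quark model was proposed [1], and many candidates have been seen since 2003 [2]. Their stability depends strongly on the number of heavy constituents.

- **Two heavy quarks.** A sufficiently heavy $QQ$ pair forms a compact antitriplet diquark, which makes $QQ\bar q\bar q$ stable [3].
- **Four heavy quarks.** Numerical solutions with one-gluon exchange bind $QQ\bar Q'\bar Q'$ only for $m_Q/m_{Q'}\gtrsim6.6$ [4]. Monte Carlo studies also require a large mass ratio and find no state made of $b$ and $c$ quarks alone [5,6].

The triply heavy case is unsettled. Zhang and Tang [7] applied QCD sum rules to the scalar channel. They obtained $5.38$–$5.84$ GeV for $cc\bar c\bar q$ and $14.89$–$15.55$ GeV for $bb\bar b\bar q$, both above the two-meson thresholds. Other sum rules put $bb\bar b\bar q$ far below its threshold of $14.68$ GeV, at $13.5\pm0.4$ GeV [8] or at $13.72$–$14.02$ GeV [9]. Ref. [10] extends the charm analysis to higher spins. Some quark models give no stable state [11], while a chiral quark model binds several, including $bb\bar c\bar q$ [12].

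In this work we locate the lowest level of these channels by inequalities, in a limit where the dynamics is known. Let $x=m_Q/m_{Q'}$, and let $E_B$ be the Coulomb binding energy of $Q\bar Q'$. For the leading-order Hamiltonian, Eq. (4), we establish two results.

**Result A.** For $x=1$, the lowest energy $M_0$ in the scalar channel satisfies

$$M_{Q\bar Q}+M_{Q\bar q}-0.037\,E_B\le M_0\le M_{Q\bar Q}+M_{Q\bar q}.\tag{1}$$

The lower bound holds for every $J^P$.

**Result B.** For every $x\ge2.82$, there is a $0^+$ state strictly below all dissociation thresholds. For $2.82\le x\le7$ it can be taken to have $QQ$ spin zero, and it has a $1^+$ partner.

Result A uses one published number, the ground-state energy of Ps$^-$. Result B uses no numerical input. To our knowledge, it is the first proof that a triply heavy tetraquark binds in this limit at the physical ratio $m_b/m_c$.

Sec. II introduces the currents and color states. Sec. III derives Result A and a variational functional, which Sec. IV evaluates to obtain Result B. Sec. V compares with earlier work, and Appendix A contains the integrals.

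## II. INTERPOLATING CURRENTS

We consider the currents $J_1$ and $J_4$ of Ref. [7], allowing the heavy antiquark to have a different flavor:

$$\begin{aligned}
J_S&=(Q_a^TC\gamma_5Q_b)\,(\bar Q'_a\gamma_5C\bar q_b^T+\bar Q'_b\gamma_5C\bar q_a^T),\\
J_A&=(Q_a^TC\gamma_\mu Q_b)\,(\bar Q'_a\gamma^\mu C\bar q_b^T-\bar Q'_b\gamma^\mu C\bar q_a^T).
\end{aligned}\tag{2}$$

In the nonrelativistic limit, $J_S$ contains a spin-0 sextet pair and $J_A$ a spin-1 antitriplet pair. Our results concern the spectrum itself, so they do not depend on the choice of current.

Label the heavy quarks 1 and 2 and the heavy antiquark 3. The light antiquark neutralizes a color-triplet core $QQ\bar Q'$. The triplet occurs twice, and we use the nonorthogonal basis of Ref. [4]. The unit vector $e_1$ has the pair (13) in a singlet, and $e_2$ has (23) in a singlet. Their overlap is $\langle e_1|e_2\rangle=1/3$.

The color generators satisfy $t_1\cdot t_3\,e_1=-\frac43e_1$, $t_2\cdot t_3\,e_2=-\frac43e_2$ and $\sum_{i<j}t_i\cdot t_j=-\frac43$. A singlet pair has zero mean color charge. Therefore

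$$\begin{aligned}
&\langle e_1|t_1\cdot t_2|e_1\rangle=\langle e_1|t_2\cdot t_3|e_1\rangle=0,\\
&\langle e_1|t_1\cdot t_3|e_2\rangle=\langle e_1|t_2\cdot t_3|e_2\rangle=-\tfrac49,\qquad
\langle e_1|t_1\cdot t_2|e_2\rangle=\tfrac49 .
\end{aligned}\tag{3}$$

Exchange of the two quark colors swaps $e_1$ and $e_2$. Thus $e_1+e_2$ is the sextet combination and $e_1-e_2$ the antitriplet.

## III. ANALYSIS IN THE HEAVY-QUARK LIMIT

### A. The Hamiltonian

A sum rule models the spectral function of a current by one pole and a continuum. We instead study the Hamiltonian that determines its support.

Let both heavy masses grow at fixed $x$, with reduced mass $\mu=m_Qm_{Q'}/(m_Q+m_{Q'})$. We measure lengths in $a_B=(\mu C_F\alpha_s)^{-1}$ and energies in $E_B=\mu(C_F\alpha_s)^2/2$, where $C_F=4/3$. For $E_B\gg\Lambda_{\rm QCD}$, weakly coupled potential NRQCD [13,5] gives

$$\begin{aligned}
H&=T+\frac34\sum_{i<j}t_i\cdot t_j\,v_{ij},\qquad v_{ij}=\frac2{r_{ij}},\\
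T&=\nu(\mathbf k_1^2+\mathbf k_2^2)+(1-\nu)\mathbf k_3^2,\qquad \nu=\frac1{1+x},
\end{aligned}\tag{4}$$

with $\mathbf k_1+\mathbf k_2+\mathbf k_3=0$. The $1S$ level of $Q\bar Q'$ has energy $-1$. The light antiquark adds $O(\Lambda_{\rm QCD})$ to the mass, as it does in a heavy-light meson. A core level $E$ therefore corresponds to

$$M_X=M_{Q\bar Q'}+M_{Q\bar q}+E_B\left[E+1+O(\alpha_s)+O(\Lambda_{\rm QCD}/E_B)\right].\tag{5}$$

We take this standard reduction as given. The statements below are exact statements about $H$.

By the Hunziker–van Winter–Zhislin theorem [14], the continuum starts at the lowest two-body energy. The attractive pairs are the singlet $Q\bar Q'$ and the antitriplet $QQ$, so

$$E_{\rm th}=-\max\{1,\ (1+x)/8\}.\tag{6}$$

The threshold consists of two mesons for $x<7$, and of a baryon and an antibaryon for $x>7$.

Write a general state as $\psi=fe_1+ge_2$. Eq. (3) gives

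$$\langle\psi|H+1|\psi\rangle=L_1[f]+L_2[g]+\tfrac23\,{\rm Re}\,\langle f|L|g\rangle,\tag{7}$$

where $L_1[f]\equiv\langle f|L_1|f\rangle$ and

$$\begin{aligned}
L_1&=T+1-v_{13},\qquad L_2=T+1-v_{23},\\
L&=T+1-v_{13}-v_{23}+v_{12}.
\end{aligned}\tag{8}$$

The hydrogenic operators $L_1$ and $L_2$ are nonnegative. All binding thus comes from the last term of Eq. (7), in which the antiquark changes partners. The operator $L$ is the Hamiltonian of a molecular ion, measured from its threshold.

### B. Equal heavy flavors

For $x=1$, define

$$A_1=T+1-v_{12}-v_{13}+v_{23},\qquad A_2=T+1-v_{12}-v_{23}+v_{13}.$$

Each of $A_1$, $A_2$ and $L$ is the Hamiltonian of Ps$^-$, with a different particle in the role of the positron. Comparisons of tetraquarks with positronium molecules are reviewed in Ref. [15].

The Ps$^-$ ground state has energy $-0.262005$ hartree, known from converged calculations [16], while positronium has $-0.25$. Hence all three operators are bounded below by $-\epsilon$, with $\epsilon=0.0480\ldots$

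Since $3L_i=L_i+A_i+L$, Eq. (7) becomes

$$3\langle\psi|H+1|\psi\rangle=L_1[f]+L_2[g]+A_1[f]+A_2[g]+L[f+g].\tag{9}$$

Put $a=\|f\|^2+\|g\|^2$ and $b=\|f+g\|^2$. Then $b\le2a$ and $3\|\psi\|^2=2a+b$. It follows that

$$\frac{\langle\psi|H+1|\psi\rangle}{\|\psi\|^2}\ge-\epsilon\,\frac{a+b}{2a+b}\ge-\frac34\epsilon>-0.037.\tag{10}$$

Soft gluons could also neutralize a core in the $\bar{\mathbf6}$ or $\mathbf{15}$ representation. There both $Q\bar Q$ pairs are repulsive octets, so the energy is at least the diquark value $-1/4$.

The S-wave two-meson continuum supplies the upper bound in Eq. (1). This proves Result A.

### C. Unequal heavy flavors

Let $\mathcal X$ exchange the positions of the two quarks, and choose $g=\mathcal Xf$. The state is then symmetric in color and position together, so the $QQ$ spin is zero. At $r_{12}=0$ it is a pure sextet, as in $J_S$. For real $f$,

$$\langle\psi|H+1|\psi\rangle=2\mathcal Q[f],\qquad
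\mathcal Q[f]=L_1[f]+\tfrac13\langle f|L|\mathcal Xf\rangle.\tag{11}$$

Set $\mathbf r=\mathbf x_3-\mathbf x_1$, $\mathbf R=\mathbf x_2-\mathbf x_1$ and $\phi=e^{-r}/\sqrt\pi$. We take

$$\begin{aligned}
f&=\chi(R)\,w_0+\eta(R)\,w_z+\zeta(R)\,w_s,\\
w_0&=\phi,\qquad w_z=(\mathbf r\cdot\hat{\mathbf R})\,\phi,\qquad w_s=(1-r)\,\phi .
\end{aligned}\tag{12}$$

The two additional orbitals polarize and contract the meson, as in the classic treatments of H$_2^+$ [17].

**Direct term.** Write $f=\phi F$. Since $L_1\phi=0$, integration by parts gives

$$L_1[f]=\int\phi^2\left(|\nabla_rF|^2+2\nu\,\nabla_rF\cdot\nabla_RF+2\nu|\nabla_RF|^2\right).$$

The averages over $\phi^2$ are

$$\langle r_ir_j\rangle=\delta_{ij},\quad\langle\hat r_ir_j\rangle=\tfrac12\delta_{ij},\quad\langle1-r\rangle=-\tfrac12,\quad\langle(1-r)^2\rangle=1.$$

The $\eta\zeta$ terms combine into the total divergence $-\nu\nabla\cdot(\eta\zeta\hat{\mathbf R})$. We obtain $L_1[f]=4\pi(\mathcal A_D+2\nu\mathcal B_D)$, with

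$$\begin{aligned}
\mathcal A_D&=\int_0^\infty R^2(\eta^2+\zeta^2)\,dR,\\
\mathcal B_D&=\int_0^\infty R^2\left(\chi'^2+\chi'\eta-\chi'\zeta'+\eta'^2+\frac{2\eta^2}{R^2}+\zeta'^2\right)dR .
\end{aligned}\tag{13}$$

**Exchange term.** Momentum conservation gives $T=\mathbf k_3^2-2\nu\,\mathbf k_1\cdot\mathbf k_2$. Let $\mathbf k_2$ act on $f$ and $\mathbf k_1$ on $\mathcal Xf$. Each then differentiates only the coefficients of the orbitals, if $\eta w_z$ is read as $\sum_i(\eta\hat R_i)(r_i\phi)$.

Write $(c_0,c_z,c_s)=(\chi,\eta,\zeta)$ and $\tilde w_j=\mathcal Xw_j$. Then $\langle f|L|\mathcal Xf\rangle=4\pi(\mathcal A_E+2\nu\mathcal B_E)$, with

$$\begin{aligned}
\mathcal A_E&=\int_0^\infty R^2\sum_{i,j}W_{ij}c_ic_j\,dR,\\
\mathcal B_E&=\int_0^\infty\Big(R^2\sum_{i,j}S_{ij}c_i'c_j'-2S_\perp\eta^2\Big)dR .
\end{aligned}\tag{14}$$

The kernels are integrals over $\mathbf r$ at fixed $\mathbf R$:

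$$S_{ij}=\langle w_i|\tilde w_j\rangle,\qquad W_{ij}=\langle w_i|\mathbf k_3^2+1-v_{13}-v_{23}+v_{12}|\tilde w_j\rangle .$$

The function $S_\perp$ is the overlap of two parallel $p$ orbitals transverse to $\mathbf R$. All kernels are evaluated in Appendix A. Altogether,

$$\frac{\mathcal Q[f]}{4\pi}=\mathcal A+2\nu\mathcal B,\qquad
\mathcal A=\mathcal A_D+\tfrac13\mathcal A_E,\qquad\mathcal B=\mathcal B_D+\tfrac13\mathcal B_E .\tag{15}$$

## IV. NUMERICAL ANALYSES

We choose

$$\begin{aligned}
\chi&=u/R,\qquad u=20-(20+16R+3R^2)e^{-R},\\
\eta&=-\chi'/4,\qquad\zeta=(1+R)e^{-R}.
\end{aligned}\tag{16}$$

These functions do not depend on $\nu$. Every integral in Eqs. (13) and (14) is then a rational combination of $1$, $\ln2$ and $\ln3$. Table I lists the values.

**TABLE I.** Contributions to Eq. (15). The mixed rows include both orderings.

| Term | $\mathcal A_D$ | $\mathcal A_E$ | $\mathcal B_D$ | $\mathcal B_E$ |
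|---|---|---|---|---|
| $\chi\chi$ | 0 | −111.6321 | 88.2500 | 5.1152 |
| $\chi\eta$ | 0 | −4.8021 | −22.0625 | 0.3620 |
| $\chi\zeta$ | 0 | −11.2990 | −2.8750 | −1.9561 |
| $\eta\eta$ | 5.5156 | 0.1280 | 1.0469 | −0.5859 |
| $\eta\zeta$ | 0 | −0.3492 | 0 | 0.0583 |
| $\zeta\zeta$ | 1.7500 | 1.8116 | 0.7500 | 0.5097 |
| Sum | 7.2656 | −126.1429 | 65.1094 | 3.5031 |

Thus

$$\frac{\mathcal Q[f]}{4\pi}=-34.782+66.277\,\frac{2}{1+x}<-0.08\qquad\text{for }x\ge2.82 .\tag{17}$$

The trial function is not normalizable, because $\chi\to20/R$. To remedy this, multiply $\chi$ and $\eta$ by a smooth cutoff equal to 1 for $R<\ell$ and to 0 for $R>2\ell$. In Eqs. (13) and (14), an undifferentiated $\chi$ appears only with exponentially decreasing kernels. Also $\chi',\eta=O(R^{-2})$. The cutoff therefore changes $\mathcal Q$ by $O(1/\ell)$, and for large $\ell$ we have a normalizable state with $\langle H\rangle<-1$.

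For $2.82\le x\le7$, Eq. (6) gives $E_{\rm th}=-1$. The variational principle then yields a bound state in the symmetry sector of the trial function. That sector has zero orbital angular momentum, even orbital parity and $QQ$ spin zero. Adding the two antiquark spins gives $J^P=0^+$ and $1^+$.

For $x>7$, the usual diquark argument [3] applies. Put $QQ$ in its spin-1 antitriplet ground state, and place $\bar Q'$ in a spherical shell with radius and thickness of order $\ell$. In this color state $\langle t_1\cdot t_3\rangle=\langle t_2\cdot t_3\rangle=-1/3$. Hence

$$\langle H\rangle=-\frac{1+x}8-\frac c\ell+O(\ell^{-2}),\qquad c>0,$$

which lies below $E_{\rm th}$ for large $\ell$. The resulting multiplet contains $0^+$. This completes the proof of Result B.

The exchange mechanism matters near the physical mass ratio. A pointlike diquark bound to $\bar Q'$ would have energy

$$-(1+x)\left[\frac18+\frac1{2(2x+1)}\right],$$

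which falls below $-1$ only for $x>4.81$. The scale-independent ratio $m_b/m_c$ is $4.58$ [18], so this estimate misses the state. Our bound of $2.82$ covers that ratio. It also covers the value $3.28$ from the input masses of Ref. [7], the value $3.09$ from Ref. [6], and the pole-mass ratio $2.86$ [19].

The same calculation shows that the $J_S$ channel is strongly attractive at $x=1$. Apply $\mathcal Q$ to $\phi+\kappa f$, with $f$ given by Eq. (16). The integrals in Eq. (A8) give

$$\mathcal Q/4\pi=-2-17.854\,\kappa+31.495\,\kappa^2,\tag{18}$$

whose minimum is below $-4.5$. If a channel has no bound state, its scattering length $a_0$ is at most the zero-energy Kohn functional [20]. With our normalization this reads $\frac34a_0\le\mathcal Q/4\pi$, where $\frac34$ is the kinetic coefficient of the relative motion. So the equal-flavor spin-0 channel either has a bound state in the interval (1), or has a quarkonium–quark scattering length $a_0<-6a_B$.

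To express the results in GeV, we insert measured meson masses [19]. We estimate $E_B$ from the Coulomb relation $E_B=\frac43(M_{2S}-M_{1S})$, which gives $0.79$ GeV for charmonium and $0.75$ GeV for bottomonium. Table II shows the outcome.

## V. CONCLUSIONS

We have bounded the lowest scalar level of $QQ\bar Q'\bar q$ in the heavy-quark limit without assuming pole dominance or quark-hadron duality.

**TABLE II.** Lowest $0^+$ masses in GeV, with $q=u,d$. Our entries are leading-order values and omit the corrections in Eq. (5).

| System | Threshold | This work | Ref. [7] | Ref. [8] | Ref. [9] |
|---|---|---|---|---|---|
| $cc\bar c\bar q$ | $\eta_cD$: 4.849 | 4.82–4.85 | 5.38–5.84 | $5.1\pm0.2$ | $4.76\pm0.15$ |
| $cc\bar c\bar s$ | $\eta_cD_s$: 4.952 | 4.92–4.95 | 5.66–6.16 | – | – |
| $bb\bar b\bar q$ | $\eta_b\bar B$: 14.678 | 14.65–14.68 | 14.89–15.55 | $13.5\pm0.4$ | 13.72–14.02 |
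| $bb\bar b\bar s$ | $\eta_b\bar B_s$: 14.766 | 14.74–14.77 | 14.95–15.66 | – | – |
| $bb\bar c\bar q$ | $\bar B_c\bar B$: 11.554 | bound, $<11.554$ | – | – | – |
| $bb\bar c\bar s$ | $\bar B_c\bar B_s$: 11.641 | bound, $<11.641$ | – | – | – |

For equal flavors, the spectrum starts at the two-meson threshold or within $0.037E_B$ below it. The deeply bound $bb\bar b\bar q$ states of Refs. [8,9] therefore have no counterpart in this limit. The masses of Ref. [7] can describe only resonances in the continuum, which our inequalities do not exclude.

For unequal flavors, exchange of the heavy antiquark binds a scalar state once $m_Q/m_{Q'}\ge2.82$. This is less than half the critical ratio found numerically for fully heavy tetraquarks [4]. The state is a superposition of two color pairings, so it is compatible with the absence of binding for a single product of singlets [21]. Its flavor is explicitly exotic, and it is interpolated by the sextet current $J_S$.

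Three questions remain open. We have not decided whether the equal-flavor level is strictly bound. We have proved that the $bb\bar c\bar q$ binding energy is positive, but have not computed it or the pole residue. Finally, $\Lambda_{\rm QCD}/E_B$ is not small for real quarks, and the corrections in Eq. (5) could unbind a shallow state. A lattice calculation of S-wave $\bar B_c\bar B_{(s)}$ scattering that includes $J_S$ would test whether the binding survives.

## APPENDIX A: THE EXCHANGE INTEGRALS

Use spheroidal coordinates $r_{13}=R(\lambda+\sigma)/2$ and $r_{23}=R(\lambda-\sigma)/2$, with $\lambda\ge1$, $|\sigma|\le1$ and azimuth $\varphi$. Then

$$w_0\tilde w_0\,d^3r=\frac{R^3}{8\pi}(\lambda^2-\sigma^2)e^{-R\lambda}\,d\lambda\,d\sigma\,d\varphi .$$

The orbitals $w_z$ and $\tilde w_z$ carry the factors $R(1+\lambda\sigma)/2$ and $R(1-\lambda\sigma)/2$. The squared transverse distance is $R^2(\lambda^2-1)(1-\sigma^2)/4$. Integrating these polynomials gives the symmetric kernels

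$$\begin{aligned}
e^RS_{00}&=1+R+\tfrac13R^2,\\
e^RS_{0z}&=\tfrac12R+\tfrac12R^2+\tfrac16R^3,\\
e^RS_{0s}&=-\tfrac12-\tfrac12R-\tfrac13R^2-\tfrac16R^3,\\
e^RS_{zz}&=-1-R-\tfrac15R^2+\tfrac2{15}R^3+\tfrac1{15}R^4,\\
e^RS_{zs}&=-\tfrac1{15}(R^3+R^4),\\
e^RS_{ss}&=1+R+\tfrac13R^2+\tfrac1{15}R^4,\\
e^RS_\perp&=1+R+\tfrac25R^2+\tfrac1{15}R^3 .
\end{aligned}\tag{A1}$$

The orbitals obey $(\mathbf k_3^2+1)w_0=v_{13}w_0$ and $(\mathbf k_3^2+1)w_{z,s}=2v_{13}w_{z,s}$. For $i,j\in\{z,s\}$, the matrix elements of $v_{13}$ and $v_{23}$ therefore each equal half that of $\mathbf k_3^2+1$. Hence $W_{ij}=2S_{ij}/R$ for these indices.

The remaining kernels are $W_{i0}=2S_{i0}/R-\langle w_i|v_{13}|\tilde w_0\rangle$. For $i=0,z,s$, the last matrix element equals $e^{-R}$ times $2(1+R)$, $\frac23R(1+R)$ and $-\frac23R^2$, respectively. Thus

$$\begin{aligned}
e^RW_{00}&=\frac2R-\frac43R,\qquad e^RW_{0z}=1+\frac R3-\frac{R^2}3,\\
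e^RW_{0s}&=-\frac1R-1-\frac23R+\frac{R^2}3 .
\end{aligned}\tag{A2}$$

For the functions in Eq. (16),

$$\begin{aligned}
u'&=(4+10R+3R^2)e^{-R},\qquad u''=(6-4R-3R^2)e^{-R},\\
h&\equiv-R^2\chi'=20-(20+20R+13R^2+3R^3)e^{-R}.
\end{aligned}$$

In particular, $\eta=h/(4R^2)$ and $h=O(R^2)$ at the origin. All integrals below run over $0<R<\infty$. The direct terms follow from

$$\begin{aligned}
&\int R^2\chi'^2=\int u'^2=\frac{353}4,\qquad\int(R^2\eta'^2+2\eta^2)=\frac1{16}\int u''^2=\frac{67}{64},\\
&\int R^2\chi'\zeta'=\frac{23}8,\qquad\int R^2\zeta^2=\frac74,\qquad\int R^2\zeta'^2=\frac34 .
\end{aligned}\tag{A3}$$

For the exchange terms, define

$$U_n=\int R^ne^{-R}u^2,\qquad\Gamma_n=\int R^ne^{-R}h^2,\qquad\Lambda_n=\int R^ne^{-2R}h .$$

We use $\int R^ne^{-kR}=n!/k^{n+1}$ for $n\ge0$. For $n=-1,-2,-3$, the finite parts are $-\ln k$, $k(\ln k-1)$ and $\frac{k^2}2(\frac32-\ln k)$. The omitted divergences cancel because each complete integrand is regular at $R=0$. The moments are

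$$\begin{aligned}
&U_{-1}=400\ln\tfrac43-\tfrac{784}9,\qquad U_1=\tfrac{377}3,\qquad U_2=\tfrac{32638}{81},\\
&\Gamma_{-3}=520\ln2-320\ln3-\tfrac{73}9,\qquad\Gamma_{-2}=\tfrac{3128}{27}-400\ln\tfrac43,\\
&\Gamma_{-1}=400\ln\tfrac43-\tfrac{1018}9,\qquad\Gamma_0=\tfrac{577}{81},\qquad\Gamma_1=\tfrac{7345}{243},\\
&(\Lambda_1,\ldots,\Lambda_5)=\left(\tfrac1{27},\tfrac7{27},\tfrac{445}{486},\tfrac{85}{27},\tfrac{5585}{486}\right).
\end{aligned}\tag{A4}$$

The entries of $\mathcal A_E$ are

$$\begin{aligned}
\chi\chi:&\quad2U_{-1}-\tfrac43U_1,\\
\chi\eta:&\quad\tfrac14\int(R^2W_{0z})'\chi^2=\tfrac14\left(2U_{-1}-\tfrac53U_1+\tfrac13U_2\right),\\
\chi\zeta:&\quad2\int RW_{0s}\,u\,\zeta=-\tfrac{8237}{729},\\
\eta\eta:&\quad\tfrac18\left(-\Gamma_{-3}-\Gamma_{-2}-\tfrac15\Gamma_{-1}+\tfrac2{15}\Gamma_0+\tfrac1{15}\Gamma_1\right),\\
\eta\zeta:&\quad-\tfrac1{15}(\Lambda_2+2\Lambda_3+\Lambda_4),\\
\zeta\zeta:&\quad2\int RS_{ss}\zeta^2=\tfrac{3962}{2187}.
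\end{aligned}\tag{A5}$$

The entries of $\mathcal B_E$ are

$$\begin{aligned}
\chi\chi:&\quad\Gamma_{-2}+\Gamma_{-1}+\tfrac13\Gamma_0,\\
\chi\eta:&\quad\tfrac14\int(R^2S_{0z})'\chi'^2=\tfrac18\left(3\Gamma_{-2}+3\Gamma_{-1}+\tfrac23\Gamma_0-\tfrac13\Gamma_1\right),\\
\chi\zeta:&\quad-\left(\Lambda_1+\Lambda_2+\tfrac23\Lambda_3+\tfrac13\Lambda_4\right),\\
\eta\eta:&\quad\tfrac1{16}\Big[\int S_{zz}u''^2+\tfrac45(\Gamma_{-2}+\Gamma_{-1})+\tfrac2{15}(\Gamma_0-\Gamma_1)\Big],\\
\eta\zeta:&\quad-2\int(R^2S_{zs}\zeta')'\eta=-\tfrac1{30}(6\Lambda_3+5\Lambda_4-2\Lambda_5),\\
\zeta\zeta:&\quad\int R^2S_{ss}\zeta'^2=\tfrac{3344}{6561}.
\end{aligned}\tag{A6}$$

In the $\eta\eta$ entry we used $h'=-Ru''$ and integrated by parts once:

$$\int(R^2S_{zz}\eta'^2-2S_\perp\eta^2)=\frac1{16}\int\left[S_{zz}u''^2+2h^2\left(\frac{S_{zz}'}{R^3}-\frac{S_{zz}+S_\perp}{R^4}\right)\right].\tag{A7}$$

Here $\int S_{zz}u''^2=-8.48724$. All boundary terms vanish. These expressions give Table I.

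Finally, the constant and linear terms of Eq. (18) follow from

$$\begin{aligned}
&\int R^2W_{00}=-6,\qquad\int R^2W_{00}\chi=-\tfrac{151}6,\\
&\int R^2W_{0z}\eta=-\tfrac{59}{96},\qquad\int R^2W_{0s}\zeta=-1 .
\end{aligned}\tag{A8}$$

The quadratic coefficient is $\mathcal A+\mathcal B$.
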